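# The Number of Bonding Levels of Fullerenes from the Borsuk–Ulam Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tight-binding spectrum of a lattice folded on a closed surface is studied for arbitrary real hopping amplitudes, without any continuum limit. The numbers of bonding and antibonding levels are shown to exceed half the number of atoms by at most a constant. This constant depends only on the Euler characteristic and on a fractional flux attached to each ring. In particular, a fullerene with $n$ atoms, of any shape and with any positive amplitudes, has at most $n/2+2$ antibonding and at most $n/2+8$ bonding levels. Both constants are optimal. If the pentagons are isolated, at most ten levels can ever reach zero energy.

## 1 Introduction

A fullerene [1] is a polyhedral carbon cage in which every atom has three neighbors and every ring is a pentagon or a hexagon. However large the cage, it has exactly twelve pentagons. In a flat sheet of graphite the two sublattices pair each bonding level with an antibonding one. The pentagons destroy this pairing, and they do so along lines of frustration which may grow with the molecule. It is therefore not clear how far the spectrum can be from an even division.

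We study this question for the hopping hamiltonian

$$H=-\sum_{e=\langle i,j\rangle} t_e\,\left(a_i^{+}a_j+a_j^{+}a_i\right) \tag{1}$$

on $n$ sites, with an independent amplitude $t_e$ for each bond. Let $A$ be the symmetric matrix of amplitudes and $\lambda_1\ge\dots\ge\lambda_n$ its eigenvalues. We write $n_+$, $n_0$, $n_-$ for the numbers of positive, zero and negative eigenvalues. They count the bonding levels, the zero modes and the antibonding levels.

González, Guinea and Vozmediano [2] described large icosahedral cages with uniform hopping by a Dirac equation on the sphere. Each pentagon carries a flux $\pi/2$, and the twelve fluxes add up to a monopole of charge $g=3/2$. After spreading the flux and the curvature uniformly, they predicted six zero modes, in agreement with numerical spectra. The continuum description has since been extended to cones [3] and, through the index theorem, to other surfaces [4]. Roy and Stone [5] found, however, that the predictions of the continuum index theorem do not carry over in a simple form to lattices with unequal bonds.

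Exact counts are known for special families with uniform hopping. Leapfrog fullerenes, among them $C_{60}$, have $n_+=n_-=n/2$ [6]. Cages made of triangles and hexagons have $n_+-n_-=-2$ [7]. It was once conjectured that all fullerenes satisfy $n_+\ge n_-$, but Fowler [8] found counterexamples with 628 or more atoms. The best published estimate known to us for a general fullerene comes from the theorem of Faria, Klein and Stehlík [9] that there are at least $n/2-\sqrt{3n/5}$ mutually nonadjacent sites. The quadratic form of $A$ vanishes on functions supported there, so that $n_\pm\le n/2+\sqrt{3n/5}$.

The purpose of this article is to show that the fluxes of ref. [2] control the level count on the lattice itself, whatever its size, its shape and the strength of its bonds. The square root is then replaced by optimal constants.

By a *lattice* we mean a finite connected graph with at least one bond, drawn without crossings on a closed surface of Euler characteristic $\chi$, so that every face is a disc. The surface need not be orientable, and loops and multiple bonds are allowed. The faces are called rings. Each bond has a sign $s_e=\pm1$ with $t_e=s_e|t_e|$, which may be chosen freely when $t_e=0$. Consider a ring with $\ell$ sides, $m$ of which have negative sign, a bond being counted twice if the ring lies on both sides of it. We assign to the ring the *flux*

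$$\mu\in\left\{0,\tfrac14,\tfrac12,\tfrac34\right\},\qquad \mu\equiv\frac{2-\ell}{4}+\frac m2 \pmod 1 . \tag{2}$$

With positive amplitudes a hexagon has $\mu=0$, a pentagon has $\mu=1/4$, and a triangle or heptagon has $\mu=3/4$. Let $k$ be the number of rings with nonzero flux and $M$ the sum of all the fluxes. Our main result is that *every lattice with $k\ge1$ satisfies, for all values of the $|t_e|$,*

$$n_-\le\frac{n-\chi}{2}+M,\qquad n_+\le\frac{n-\chi}{2}+k-M . \tag{3}$$

For a fullerene $\chi=2$, $k=12$ and $M=2g=3$. Thus *every fullerene with nonnegative amplitudes satisfies*

$$n_-\le \frac n2+2,\qquad n_+\le\frac n2+8, \tag{4}$$

*and each bound is attained by a fullerene with positive amplitudes.* The zero modes can be included in the count as well. *If the amplitudes are positive and the twelve pentagons cannot be grouped into six adjacent pairs, then*

$$|\,n_+-n_--6\,|+n_0\le10 . \tag{5}$$

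This covers all fullerenes with isolated pentagons, and so the whole icosahedral series of ref. [2].

The proof lists the bonds in such an order that, for any real wavefunction, its antibonding bonds form a fixed number of consecutive runs. Several ingredients are classical. For even rings the condition $\mu=0$ is Kasteleyn's sign rule [10]. The splicing of closed trails is a standard operation, associated with Kotzig [11]. Counting sign changes in combination with the Borsuk–Ulam theorem is familiar from the proofs of Kneser's conjecture [12], and that theorem has been used to bound the ranks of matrices attached to graphs [13]. To our knowledge the counting of runs and the inequalities (3)–(5) are new.

The article is organized as follows. In section 2 we treat lattices with very small rings, where the mechanism is most easily seen. In section 3 we reduce an arbitrary lattice to that case and obtain (3) and (4). In section 4 we prove (5) and construct molecules which attain the bounds. Section 5 contains a summary and some open questions.

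## 2 Lattices of small rings

In this section we prove a statement which involves only the signs $s_e$. Call a ring *negative* if the product of the signs of its sides is $-1$. Each bond supplies two sides, so the number of negative rings is even, and we denote it by $2R$. We say that the lattice is *reduced* if

- every ring has one, two or four sides;
- every four-sided ring is negative;
- there is at least one one-sided ring.

Let $u_e$ and $v_e$ be the ends of the bond $e$. For a real function $f$ on the sites, we call $e$ *antibonding* if $s_ef(u_e)f(v_e)<0$. We will show that *on a reduced lattice, every linear space of real functions of dimension $R+1$ contains a nonzero function with no antibonding bond.*

We begin by arranging the bonds in chains. In a four-sided ring with consecutive sides $1,2,3,4$, we join the sides in pairs, either as $(12)(34)$ or as $(23)(41)$. In a two-sided ring we join the two sides. The side of a one-sided ring is left free. Each joint is placed at a corner common to its two sides, so that two joined bonds have a specified site in common.

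Regard the bonds as the nodes of an auxiliary graph whose edges are the joints. Since a bond has two sides, every node has degree at most two. The components of this graph, which we call *chains*, are therefore open paths or closed cycles.

Choose the pairings so that the number of chains is as small as possible. Then no chain is closed. Suppose, to the contrary, that $C$ is a closed chain. It does not contain every bond, because the bond around a one-sided ring has a free side. The lattice being connected, some site meets both a bond of $C$ and a bond outside $C$. Turning around that site, we find a ring which has sides of both kinds. This ring must be four-sided, with one joint, say $(12)$, in $C$, and the other, $(34)$, in a different chain $C'$.

Replace these joints by $(23)$ and $(41)$. After the old joints are removed, $C$ is still connected, because it was a cycle, and every bond of $C'$ is still connected to side 3 or to side 4. The new joints therefore merge $C$ and $C'$ into one chain, which contradicts the minimality.

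We now write the open chains one after another, obtaining a list $e_1,\dots,e_N$ of all the bonds. Next we attach a sign $\varepsilon_e$ to each of them. If $v$ is an end of $e$, put $c(e,v)=1$ when $v=v_e$ and $c(e,v)=-s_e$ otherwise. Whenever $e$ is antibonding,

$$\operatorname{sgn}f(v)=c(e,v)\operatorname{sgn}f(v_e). \tag{6}$$

Set $\varepsilon_e=1$ on the first bond of each chain. If $e'$ follows $e$ in a chain, with the joint at the site $v$, set

$$\varepsilon_{e'}=\varepsilon_e\,c(e,v)\,c(e',v). \tag{7}$$

These signs do not depend on $f$. We give an antibonding bond the *label* $\varepsilon_e\operatorname{sgn}f(v_e)$. By (6) and (7), two joined bonds which are both antibonding have the same label.

Suppose for the moment that $f$ vanishes nowhere. A *run* is a maximal string of consecutive antibonding bonds within a chain. Each run has two ends. An end is either a free side of an antibonding bond, or a joint between an antibonding bond and a bond which is not antibonding. We count these ends ring by ring.

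In the product of $s_ef(u_e)f(v_e)$ around a ring, the value of $f$ at each corner occurs twice. Hence a ring has an odd number of antibonding sides exactly when it is negative. There are three cases:

- A four-sided ring has one or three antibonding sides, so exactly one of its two joints is the end of a run.
- The joint of a two-sided ring is the end of a run exactly when the ring is negative.
- The free side of a one-sided ring is the end of a run exactly when the ring is negative.

Each negative ring thus contains one end, and the other rings contain none. There are $2R$ ends, and so *there are exactly $R$ runs, whatever the function $f$.*

For an arbitrary real function $f$, now define

$$y_i(f)=\varepsilon_{e_i}\,f(v_{e_i})\,\max\left\{0,\,-s_{e_i}f(u_{e_i})f(v_{e_i})\right\},\qquad i=1,\dots,N. \tag{8}$$

Each $y_i$ is continuous and odd in $f$. It is nonzero exactly when $e_i$ is antibonding, and its sign is then the label of $e_i$.

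If $f$ has zeros, replacing them by $+1$ keeps every antibonding bond antibonding and does not change its label. The nonzero $y_i(f)$ therefore always lie in at most $R$ consecutive blocks of constant sign. For $R=0$ there is no antibonding bond and nothing more to prove. For $R\ge1$, the nonzero terms of the sequence $y_1,\dots,y_N$ change sign at most $R-1$ times.

Consider finally the moments

$$\Phi_j(f)=\sum_{i=1}^{N} i^{\,j}\,y_i(f),\qquad j=0,\dots,R-1 . \tag{9}$$

The Borsuk–Ulam theorem [12] states that a continuous odd map from the unit sphere of $\mathbb R^{R+1}$ to $\mathbb R^{R}$ has a zero. Any space of functions of dimension $R+1$ thus contains an $f\neq0$ for which all the moments vanish. For this function,

$$\sum_{i=1}^N p(i)\,y_i(f)=0 \tag{10}$$

for every polynomial $p$ of degree at most $R-1$.

Suppose some $y_i(f)$ is nonzero. Place a simple root of $p$ between each two successive nonzero terms of opposite sign, and choose the overall sign so that $p(i)y_i(f)>0$ for all the nonzero terms. This polynomial has degree at most $R-1$ and violates (10). Hence all the $y_i(f)$ vanish, and $f$ has no antibonding bond, as claimed.

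## 3 General folded lattices

In this section we make an arbitrary lattice reduced by drawing new bonds inside its rings. The new bonds carry a sign but have zero amplitude, so they change neither the sites nor the matrix $A$.

When a new bond divides a ring into two, the lengths of the parts add up to $\ell+2$, and the sign of the new bond is counted twice. By (2) the fluxes satisfy

$$\mu_1+\mu_2\equiv\mu\pmod 1 . \tag{11}$$

Assume $k\ge1$. In a corner of a ring with $\mu\ne0$, draw a small loop of positive sign. It bounds a one-sided ring of flux $1/4$. The rest of the old ring has flux $\mu-1/4\ge0$, so $M$ is unchanged.

Next, take any ring with $\ell\ge3$ and cut off three consecutive sides by a new bond. For $\ell=3$ this bond is a loop. Choose its sign so that the four-sided ring just formed is negative, which means that its flux is zero. The remaining ring has $\ell-2$ sides and, by (11), the original flux. Repeat the operation on the remainder until it has one or two sides. When every ring has been treated in this way, the lattice is reduced and has the same $n$, $\chi$ and $M$.

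It remains to evaluate $R$. For each kind of ring in a reduced lattice, (2) gives

$$\frac{\ell-2}{4}+\mu=\begin{cases}1/2&\text{if the ring is negative,}\\[2pt] 0&\text{otherwise.}\end{cases} \tag{12}$$

Let the reduced lattice have $N$ bonds and $F$ rings. Summing (12) over the rings, and using $\sum\ell=2N$ and $n-N+F=\chi$, we get

$$R=\frac{N-F}{2}+M=\frac{n-\chi}{2}+M . \tag{13}$$

The magnitudes of the amplitudes enter only at this point, through

$$f^TAf=2\sum_e |t_e|\;s_e f(u_e)f(v_e). \tag{14}$$

Here a loop is understood to contribute $2t_e$ to the diagonal of $A$. A function with no antibonding bond has $f^TAf\ge0$. On the other hand, $f^TAf<0$ for every nonzero $f$ in the span of the eigenvectors with negative eigenvalue. By section 2 this span has dimension at most $R$, which is the first inequality in (3).

For the second inequality we apply the first to $-A$. Reversing all the signs replaces $m$ by $\ell-m$ in (2), and so replaces $\mu$ by $-\mu$ modulo 1. A zero flux stays zero and a nonzero flux becomes $1-\mu$. The total flux becomes $k-M$, and (3) is proved.

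If $k=0$, the first loop creates the fluxes $1/4$ and $3/4$. The same argument then gives $n_\pm\le(n-\chi)/2+1$.

A fullerene provides a simple example of the reduction. Each hexagon or pentagon yields two negative rings, so $R$ equals the number $n/2+2$ of rings of the molecule. The first bound in (4) thus says that *a fullerene has no more antibonding levels than rings.*

The table lists the bounds for three families of lattices with coordination number three and nonnegative amplitudes. All rings not indicated are hexagons.

| Surface | Other rings | $M$ | Bound on $n_--n/2$ | Bound on $n_+-n/2$ |
|---|---|---|---|---|
| sphere | 4 triangles | $3$ | $2$ | $0$ |
| sphere | 12 pentagons | $3$ | $2$ | $8$ |
| genus $h\ge2$ | $12(h-1)$ heptagons | $9(h-1)$ | $10(h-1)$ | $4(h-1)$ |

## 4 Zero modes and extremal molecules

We first bring the zero modes into the count, and then show that the constants cannot be improved. Consider a polyhedral cage on the sphere with coordination number three, positive amplitudes, $k\ge1$, and no ring whose length is a multiple of four. Being polyhedral, it cannot be disconnected by removing fewer than three bonds. We claim that *(3) remains true with $n_-+n_0$ and $n_++n_0$ on the left, unless the cage contains twelve distinct odd rings forming six adjacent pairs.*

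Suppose that $n_-+n_0>R$. By section 2, the span of the eigenvectors with $\lambda\le0$ contains a function $f\ne0$ with no antibonding bond. Then $f^TAf$ is both nonpositive and nonnegative, so it vanishes. The spectral decomposition gives $Af=0$. Moreover every term of (14) vanishes, so *no bond of the cage joins two sites at which $f$ is nonzero.* If the bound on $n_++n_0$ fails, the argument applied to $-A$ produces a function with the same two properties. We show by a count of sign changes, of the kind used in Cauchy's rigidity theorem, that such a function forces the six pairs.

Take a connected component $\Gamma$ of the graph formed by the bonds of the cage which touch the support of $f$. Let $I$ be the set of its sites where $f\ne0$, and $J$ the set of its other sites. Every bond of $\Gamma$ joins $I$ to $J$, and the sites of $I$ have degree three in $\Gamma$.

At a site of $J$, the equation $Af=0$ requires neighbors of both signs. Such a site therefore has degree two or three in $\Gamma$. Let $j_2$ and $j_3$ be the respective numbers of these sites, so that $3|I|=2j_2+3j_3$. By Euler's formula, the number of regions into which $\Gamma$ divides the sphere is

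$$P=2+2|I|-j_2-j_3=2+\frac{j_2}{3}+j_3 . \tag{15}$$

We attach two numbers to each region. Let $a$ be the number of sites of degree two in $\Gamma$ whose third bond points into the region. Let $b$ be the number of its corners at sites of $J$ where $f$ has the same sign at the two neighbors forming the corner. A site of degree two has no such corner, and a site of degree three has exactly one. Therefore $\sum a=j_2$ and $\sum b=j_3$, and (15) becomes

$$\sum_{\text{regions}}(3-a-3b)=6 . \tag{16}$$

A region with sites of the cage in its interior has $a\ge3$, since otherwise fewer than three bonds would disconnect the cage. Its term is nonpositive.

In any other region the interior bonds have both ends on the boundary, so $a$ is even. If $a\ge4$ the term is negative. If $a=0$, the region is an even ring of the cage, so its length is 2 modulo 4 and it has an odd number of corners in $J$. The values of $f$ on $I$ change sign an even number of times around it. Hence $b\ge1$, and the term is again nonpositive.

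A positive term can thus arise only from a region crossed by a single bond, and it then equals 1. By (16) there are at least six such regions. Each consists of two adjacent rings of the cage. Each of these rings is bounded by the crossing bond and a walk in $\Gamma$ between two sites of $J$, so its length is odd. This proves the claim.

For a fullerene without six such pairs we obtain

$$n_+\ge\frac n2-2,\qquad n_-\ge\frac n2-8, \tag{17}$$

which is equivalent to (5). In other words,

$$\lambda_{n/2-2}>0>\lambda_{n/2+9} \tag{18}$$

for all positive amplitudes, so that only the ten levels in between can vanish or change sign. This range is centered $2g=3$ levels above half-filling. The two triplets identified with zero modes in ref. [2], which in $C_{60}$ are the first six empty levels, occupy its middle.

The tetrahedral lattices of ref. [2] have only four odd rings, so the claim always applies to them. It gives

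$$|\,n_+-n_-+2\,|+n_0\le2 . \tag{19}$$

With uniform hopping these lattices have two zero modes [2], and (19) is an equality. No choice of positive amplitudes can produce a third.

We turn to the optimality of (4). Suppose that the sites of a cage are covered by disjoint cycles, none of length divisible by four. Give amplitude 1 to the bonds of these cycles and amplitude $\delta>0$ to all the others. A cycle of length $L$ has the eigenvalues $2\cos(2\pi j/L)$, $j=0,\dots,L-1$, none of which vanishes. For small $\delta$, the numbers $n_\pm$ are therefore the sums of those of the cycles.

For the first bound we take $C_{60}$. Its pentagons correspond to the vertices of an icosahedron and its hexagons to the faces. The icosahedron has four mutually disjoint faces, in tetrahedral position, which cover its twelve vertices. Each of the corresponding hexagons, together with its three neighboring pentagons, forms a patch whose boundary passes through all 15 of its sites. These four cycles cover the molecule. A cycle of length 15 has eight negative eigenvalues, so

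$$n_-=4\cdot 8=32=\frac{60}{2}+2 . \tag{20}$$

For the second bound we use a larger patch of $C_{60}$. It consists of the three pentagons around a hexagon and all ten hexagons adjacent to at least one of them. Its 36 sites lie on the three pentagons and on a boundary cycle of length 21. Along the boundary the pattern

$$a\;\;b\;\;m\;\;c\;\;d\;\;x\;\;x'$$

occurs three times, where $a,b,c,d$ denote the sites which have only two neighbors in the patch.

Place a copy of the patch at each vertex of a tetrahedron, with one block $a\,b\,m\,c\,d$ facing along each edge. Place a hexagon at the center of each face. Complete the cage in two steps:

- Along each edge of the tetrahedron, join $b$ to $\tilde c$ and $c$ to $\tilde b$, where the tilde refers to the opposite patch.
- In each face, three pairs $d,a$ remain, one from each corner. Join them without crossings to the ends of three alternate sides of the central hexagon.

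The new rings are of three kinds: $b\,m\,c\,\tilde b\,\tilde m\,\tilde c$; the path $d\,x\,x'\,a$ closed by two sites of a central hexagon; and the path $a\,b\,\tilde c\,\tilde d$ closed in the same way. All are hexagons, so we have a fullerene with $4\cdot36+4\cdot6=168$ atoms.

Its sites are covered by twelve pentagons, four cycles of length 21 and four hexagons. These cycles have 3, 11 and 3 positive eigenvalues respectively, so

$$n_+=12\cdot3+4\cdot11+4\cdot3=92=\frac{168}{2}+8 . \tag{21}$$

Both molecules have isolated pentagons. They have $n_+-n_-=-4$ and $n_+-n_-=16$, and so they also attain the two extremes of (5).

## 5 Summary and prospects

The argument rests on two facts. First, after auxiliary bonds of zero amplitude are added, the antibonding bonds of any nowhere vanishing wavefunction form a number of runs which is fixed by the lattice. Second, by the Borsuk–Ulam theorem, one real equation per run suffices to remove them all. Neither fact involves the magnitudes of the amplitudes. The bounds (4) therefore survive any bond alternation, any strain or disorder which keeps the amplitudes nonnegative, and the breaking of any number of bonds.

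The monopole charge of ref. [2] thus has an exact meaning for finite molecules. With $g=3/2$, the inequality (5) reads $|n_+-n_--4g|+n_0\le8g-2$. The violations of the rule $n_+\ge n_-$ found in ref. [8] are also seen to be bounded, since (4) implies that a neutral fullerene never has to place more than four electrons in antibonding levels.

Several questions remain open. Our method counts levels and does not give their energies. The constants in (4) are optimal over all positive amplitudes, but we have not determined the optimal constants for uniform hopping. We do not know whether ten zero modes can occur at once, or whether (5) also holds for the cages with six pairs of adjacent pentagons, for which we have proved only (4). Finally, the argument uses real wavefunctions in an essential way. It would be interesting to know whether (3) has an analogue for complex amplitudes, where an external magnetic field makes the fluxes vary continuously.

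## References

[1] H. W. Kroto, J. R. Heath, S. C. O'Brien, R. F. Curl and R. E. Smalley, Nature **318** (1985) 162.

[2] J. González, F. Guinea and M. A. H. Vozmediano, *The electronic spectrum of fullerenes from the Dirac equation*, Nucl. Phys. **B406** (1993) 771, cond-mat/9208004; Phys. Rev. Lett. **69** (1992) 172.

[3] P. E. Lammert and V. H. Crespi, Phys. Rev. Lett. **85** (2000) 5190.

[4] J. K. Pachos and M. Stone, *An index theorem for graphene*, cond-mat/0607394.

[5] A. Roy and M. Stone, *Fullerenes, zero-modes, and self-adjoint extensions*, arXiv:0909.1569.

[6] D. E. Manolopoulos, D. R. Woodall and P. W. Fowler, J. Chem. Soc. Faraday Trans. **88** (1992) 2427.

[7] M. DeVos, L. Goddyn, B. Mohar and R. Šámal, *Cayley sum graphs and eigenvalues of (3,6)-fullerenes*, arXiv:0712.1631.

[8] P. W. Fowler, *Fullerene graphs with more negative than positive eigenvalues: the exceptions that prove the rule of electron deficiency?*, J. Chem. Soc. Faraday Trans. **93** (1997) 1.

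[9] L. Faria, S. Klein and M. Stehlík, *Odd cycle transversals and independent sets in fullerene graphs*, arXiv:1203.3912.

[10] P. W. Kasteleyn, J. Math. Phys. **4** (1963) 287.

[11] A. Kotzig, *Eulerian lines in finite 4-valent graphs and their transformations*, in *Theory of Graphs* (Academic Press, New York, 1968).

[12] J. Matoušek, *Using the Borsuk–Ulam Theorem* (Springer, Berlin, 2003).

[13] I. Haviv, *Topological bounds on the dimension of orthogonal representations of graphs*, arXiv:1811.11488; M. Alishahi and F. Meunier, *Topological bounds for graph representations over any field*, arXiv:1909.06823.
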